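\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}

\title{Depth Narrows the First Hidden Layer\\ in Generative Models of the Ising System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Numerical work on small lattices has suggested that the accuracy of a generative neural network for the two-dimensional Ising system is set by the width of its first hidden layer, whatever lies above that layer. It is natural to ask whether this remains true as the number of spins $N$ grows. We prove that it fails in the ordered phase, when deep and shallow networks obey the same restriction on their first-layer weights. At every temperature $T\le 2\approx0.88\,T_c$, a deep belief network of polynomial size with $0.48N$ sparsely connected first-layer neurons has exponentially small relative entropy from the Ising distribution. Every sparsely connected restricted Boltzmann machine of that width has an extensive error, however large its weights. For dense connections of bounded strength, the gap grows exponentially with the inverse temperature $\beta$. A deep network needs $O(\beta^2e^{-8\beta})N$ first-layer neurons, while a restricted Boltzmann machine with weights up to $B$ needs $\Omega\big(N/[B(\beta+\log B)^2]\big)$. Whether depth helps at the critical point itself remains open.
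\end{abstract}

\section{Introduction}

Deep generative networks can represent some probability distributions far more economically than shallow ones. For Boltzmann machines, the known examples are built from functions that are hard in the sense of communication or computational complexity (Martens et al., 2013; Gao and Duan, 2017; Reinhart and De les Coves, 2026). Such examples say little about the thermal distributions of statistical physics, which often have small shallow representations.

The two-dimensional (2D) Ising system is the standard test case. A restricted Boltzmann machine (RBM) can learn it from samples (Torlai and Melko, 2016) and can represent it exactly with $2N$ hidden neurons (Chen et al., 2018). The star construction of Mont\'ufar and Rauh (2017) reaches any accuracy with $N/2$. Morningstar and Melko (2017) trained RBMs and three kinds of deep network on $N=64$ spins, at temperatures between $1.0$ and $3.5$. They found that accuracy depended essentially only on the width $N_{h_1}$ of the first hidden layer. More recently, Biroli et al.\ (2026) explained why a narrow latent layer must fail on this system, using the mutual information between parts of the lattice. Bounds of that kind are blind to depth.

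This leaves a definite question: at equal $N_{h_1}$, can a deep network represent the Ising distribution when an RBM cannot? In this paper we show that it can, for two broad classes of first-layer weights. The deep networks use their first layer as a compressed record of the spins, which the visible neurons read out in one step. The RBM lower bounds show that a single layer cannot both keep such a short record and give each configuration its Boltzmann weight. To our knowledge this is the first proof that depth helps in modelling the 2D Ising distribution. The results are asymptotic in $N$, so they limit the scope of the $N=64$ observations without contradicting them.

\section{The 2D Ising System below Criticality}

We place spins $v_i=\pm1$ on an $L\times L$ periodic lattice with $N=L^2$ sites. The target distribution is
\[
q(v)=\frac1Z e^{-\beta H(v)},\qquad H(v)=-\sum_{\langle i,j\rangle}v_iv_j,\qquad \beta=1/T ,
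\]
and the critical temperature is $T_c\approx2.269$. We measure the error of a model $p$ by the relative entropy of the whole lattice,
\[
D(p)=\sum_v q(v)\log\frac{q(v)}{p(v)} .
\]
Logarithms are natural. The letters $c$ and $C$ denote positive constants that do not depend on $N$ and may change from line to line.

Two facts about the ordered phase are needed. First, for $T<T_c$ the two pure phases $\langle\cdot\rangle_\pm$ are ergodic, with magnetization $\pm M$, where $M=(1-\sinh^{-4}2\beta)^{1/8}$ (Yang, 1952). The density of minority spins in a large box therefore converges in probability to $\rho=(1-M)/2$. Since $M=0.9113\ldots$ at $T=2$, and $1-M\le\sinh^{-4}2\beta$,
\begin{equation}\label{eq:rho}
\rho<0.0445\quad(T\le2),\qquad\qquad \rho<9e^{-8\beta}\quad(\beta\ge1).
\end{equation}

Second, tile the lattice with $\ell\times\ell$ boxes, with $\ell$ fixed. Let $\psi$ be a function of the spins in a box that is even under reversal of all of them. For every $u>\langle\psi\rangle_+$,
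\begin{equation}\label{eq:ld}
q\big(\text{the average of $\psi$ over the boxes exceeds $u$}\big)\le e^{-cN}
\end{equation}
for large $N$. This is the usual Chernoff bound. Add $z\sum_{\rm boxes}\psi$ to $-\beta H$. The right derivative of the pressure per box at $z=0$ is the mean of $\psi$ in some periodic Gibbs state (Georgii, 2011, Chapter 16). Every Gibbs state is a mixture of the two pure phases (Aizenman, 1980; Higuchi, 1981), so this derivative is $\langle\psi\rangle_+$.

\section{Generative Graphical Models}

In this section we fix notation for the networks being compared. Neurons take the values $\pm1$; passing to the values $0$ and $1$ only rescales weights and shifts biases. We write $m=N_{h_1}$.

\subsection{Restricted Boltzmann Machines}

An RBM has a weight matrix $W\in\mathbb R^{N\times m}$ with columns $w_j$, and biases $b$ and $c_j$. Summing over its hidden layer gives
\begin{equation}\label{eq:rbm}
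\log p(v)=\text{const}+b\cdot v+\sum_{j=1}^m\log\cosh(c_j+w_j\cdot v).
\end{equation}
If $\cosh 2w=e^{2\beta}$, then $\cosh(w(v_i+v_j))$ is proportional to $e^{\beta v_iv_j}$. One hidden neuron per bond therefore represents $q$ exactly.

\subsection{Deep Networks}

In a deep belief network (DBN), the top two layers form an RBM and each lower layer is sampled from the one above through sigmoid neurons. In a deep Boltzmann machine (DBM), all connections are undirected. For these models, and for the RBM,
\begin{equation}\label{eq:mix}
p(v)=\sum_{h\in\{\pm1\}^m}\pi(h)\prod_{i=1}^N\frac{e^{v_i\lambda_i(h)}}{2\cosh\lambda_i(h)},\qquad \lambda(h)=b+Wh .
\end{equation}
The upper layers affect only the distribution $\pi$ of the first hidden layer.

We compare networks under a common restriction on $W$, the one weight matrix they all have.
\begin{itemize}
\item $W$ is \emph{$K$-sparse} if each column has at most $K$ nonzero entries. Their positions and sizes are arbitrary.
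\item $W$ is \emph{$B$-moderate} if each column has at most $B$ entries of modulus greater than $B$. This includes every fully connected matrix with entries bounded by $B$.
\end{itemize}
The two RBM constructions mentioned in the introduction belong to both classes, with $K=B=5$. Biases are never restricted.

\section{Constructions and Results}

We begin with sparse connections, where the advantage of depth appears in an explicit range of temperatures.

\begin{theorem}\label{thm:sparse}
\leavevmode
\begin{enumerate}
\item[(a)] Let $0<T\le2$. There are $K$, $\ell$ and $c>0$ such that, for all large $L$ divisible by $\ell$, some DBN with $\poly(N)$ neurons has $K$-sparse $W$,
\[
N_{h_1}\le0.48N\qquad\text{and}\qquad D(p)\le e^{-cN}.
\]
For $\beta\ge1$, the width can be taken at most $C\beta e^{-8\beta}N$, with $C$ absolute.
\item[(b)] For every $\beta>0$, $K\ge1$ and $0<\delta<1/2$, there is $\varepsilon>0$ such that, for all large $N$, every RBM with $K$-sparse $W$ and $N_{h_1}\le(\frac12-\delta)N$ has $D(p)\ge\varepsilon N$.
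\end{enumerate}
\end{theorem}

The constant $\frac12$ is sharp, by the construction of Mont\'ufar and Rauh (2017). Trained RBMs are usually fully connected, and the second result covers that case.

\begin{theorem}\label{thm:dense}
There are absolute constants $C_*,c_*>0$ such that the following holds for every $\beta\ge1$.
\begin{enumerate}
\item[(a)] There are $\ell$ and $c>0$ such that, for all large $L$ divisible by $\ell$, some DBN with $\poly(N)$ neurons has all $|W_{ij}|\le1$,
\[
N_{h_1}\le C_*\beta^2e^{-8\beta}N\qquad\text{and}\qquad D(p)\le e^{-c\sqrt N}.
\]
\item[(b)] Let $B\ge2$ and $0\le\gamma<1/2$. For all large $N$, every RBM with $B$-moderate $W$ and $D(p)\le N^\gamma$ has
\[
N_{h_1}\ge\frac{c_*N}{B(\beta+\log B)^2}.
\]
\end{enumerate}
\end{theorem}

For fixed $B$, the ratio of the two widths is at least of order $e^{8\beta}/\beta^4$. It still diverges as $\beta\to\infty$ if the RBM is allowed weights as large as $e^{7\beta}$. In both theorems, Pinsker's inequality shows that the DBN also reproduces the energy and heat capacity with errors smaller than any power of $1/N$.

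The rest of this section builds the deep networks. Parts (b) are derived in Appendices A and B.

\subsection{A Sparse Code for Spin Configurations}

A \emph{code of width $m$ and margin $A$} consists of a matrix $W\in\mathbb R^{N\times m}$ and an encoder $x\mapsto h(x)\in\{\pm1\}^m$, computed by a Boolean circuit of size $\poly(N)$. We require that
\begin{equation}\label{eq:code}
x_i\,(Wh(x))_i\ge A\quad\text{for every site } i,
\end{equation}
for all configurations $x$ outside a set of $q$-probability $e^{-cN}$.

Our code combines two known data structures. One is a cascade of Bloom filters (Bloom, 1970; Chazelle et al., 2004; Larisch et al., 2017). The other is a table read by majority vote, as in bit-probe schemes for set membership (Buhrman et al., 2002; Alon and Feige, 2009). Together they can be read by a single threshold neuron, using the standard geometric weights for a decision list.

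\begin{lemma}\label{lem:code}
There are absolute constants $C$ and $t_0$ with the following property. Let $T<T_c$ and $\rho<r<1/2$. Let $k\ge1$ and $t\ge t_0$ be integers, and put $J=k+2t$. There are $\ell$ and $K$ such that, for all large $L$ divisible by $\ell$, there is a code of margin $1$ with
\begin{equation}\label{eq:rate}
\frac mN\le\frac{(k+1)r+2^{1-k}}{\log2}+C\,2^{-t/2}.
\end{equation}
Its matrix is $K$-sparse, and each row has $\ell_1$ norm at most $6\cdot2^J$.
\end{lemma}

\begin{proof}
\emph{The cascade.} Consider a box of $n=\ell^2$ sites, with $\ell$ odd, and let $s$ be its majority spin. Call a site \emph{common} if $x_i=s$ and \emph{rare} otherwise. The cascade has $J$ levels. Level $j$ has a verdict $\epsilon_j=\pm1$ and a table of cells, and each site is assigned to one of these cells.

Initially all sites are undecided. A cell at level $j$ is \emph{open} if every site assigned to it and still undecided has $x_i=\epsilon_js$. The undecided sites in open cells then become decided.

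The verdicts are $+1$ for the first $k$ levels, followed by $t$ repetitions of $-1,+1$. To fix the table sizes, we track a pair $(a,b)$ that starts at $(1,r)$.
\begin{itemize}
\item A level with verdict $+1$ has $\lceil bn/\log2\rceil$ cells and replaces $(a,b)$ by $(a/2,b)$.
\item A level with verdict $-1$ has $\lceil an/\log2\rceil$ cells and replaces $(a,b)$ by $(a,b/2)$.
\end{itemize}
The total number of cells is at most
\begin{equation}\label{eq:cells}
J+\frac n{\log2}\Big(kr+\sum_{u\ge0}\big(2^{-k-u}+r2^{-u-1}\big)\Big)=J+\frac{(k+1)r+2^{1-k}}{\log2}\,n .
\end{equation}

Choose all assignments independently and uniformly, and fix a configuration with at most $rn$ rare sites. We claim that at each level, with probability tending to one as $n\to\infty$, at most $(a+o(1))n$ common sites and $(b+o(1))n$ rare sites are undecided. Suppose this holds before a level with verdict $+1$. Each cell is open with probability at least
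\[
\big(1-1/\lceil bn/\log2\rceil\big)^{(b+o(1))n}=\tfrac12-o(1).
\]
Changing one assignment changes the number of open cells by at most one, so their fraction is concentrated. The undecided common sites are assigned independently of the rare ones. Hence at most $(a/2+o(1))n$ of them remain. The other verdict is symmetric, and the claim follows.

Let $\psi$ be the fraction of the box that is undecided at the end. At that point $a+b=2^{-t}(2^{-k}+r)<2^{-t}$. In the plus phase, the box has at most $rn$ rare sites with probability tending to one. For large $\ell$, some fixed choice of assignments therefore gives $\langle\psi\rangle_+<2^{-t}$. We use this choice in every box. The function $\psi$ is even, so by \eqref{eq:ld} at most $\theta N$ sites of the lattice are undecided, where $\theta=2^{-t}$, except with probability $e^{-cN}$.

\emph{The table.} The undecided spins are stored in one further table, shared by the whole lattice. It has $m_0=5m'$ cells, where $m'=\lceil C\sqrt\theta N\rceil$; taking $t_0$ large ensures $m'\le N$. Choose five independent random partitions of the sites into $m'$ cells of nearly equal size. Each site then belongs to five cells, and each cell contains at most $2N/m'$ sites.

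In one partition, $u$ given sites lie in $d$ given cells with probability at most $(2d/m')^u$. By the arithmetic--geometric mean inequality and a union bound, the probability that some $u\le\theta N$ sites meet fewer than $3u$ cells is at most
\[
\sum_{1\le u\le\theta N}\binom Nu\binom{m_0}{3u}\Big(\frac{6u}{m_0}\Big)^{5u}
\le\sum_{1\le u\le\theta N}\Big(\frac{288e^4Nu}{m_0^2}\Big)^u<1
\]
for a large enough absolute $C$. Fix partitions for which this does not happen. By Hall's theorem, any set of at most $\theta N$ sites can be given three cells each, from among their own five, with no cell given twice. Write $x_i$ in the three cells given to each undecided site $i$, and fill the rest arbitrarily.

\emph{The read-out.} The code has one neuron for each cell and one sign neuron $h_0=s$ for each box. A cascade neuron equals $s$ if its cell is open and $-s$ otherwise. Write $h_{j,i}$ for the neuron of site $i$ at level $j$, and $h'_{1,i},\dots,h'_{5,i}$ for its table neurons. Define
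\[
(Wh)_i=\sum_{j=1}^J3\cdot2^{J-j}\epsilon_j\,(h_{j,i}+h_0)+\sum_{u=1}^5h'_{u,i}.
\]
Closed cells contribute zero. If site $i$ is decided at level $j$, the earlier levels contribute zero and level $j$ contributes $6\cdot2^{J-j}x_i$. The remaining terms total at most $6(2^{J-j}-1)+5$ in modulus, so \eqref{eq:code} holds with $A=1$. If site $i$ is undecided, only the table contributes, and three of its five terms equal $x_i$. Again \eqref{eq:code} holds.

The bounds on rows and columns can be read from this formula. The width follows from \eqref{eq:cells}, on taking $\ell$ so large that $(J+1)/n\le2^{-t/2}$. The encoder runs the cascade and finds a bipartite matching, so it takes polynomial time.
\end{proof}

For $T\le2$, take $r=0.0445$ and $k=5$. The first term in \eqref{eq:rate} is then below $0.476$, and a large $t$ gives $m\le0.48N$. For $\beta\ge1$, take $r=9e^{-8\beta}$, $k=\lceil12\beta\rceil$ and $t=t_0+\lceil24\beta\rceil$. This gives
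\begin{equation}\label{eq:low}
m=O(\beta e^{-8\beta})N,\qquad J=O(\beta),
\end{equation}
with absolute constants.

\subsection{Large Margins from Small Weights}

For sparse connections we can increase the margin simply by scaling $W$. With bounded weights, we instead spread each bit of the code over many neurons.

\begin{lemma}\label{lem:amp}
Suppose a code of width $n$ and margin $1$, with $n\le N$ large, has rows of $\ell_1$ norm at most $R\ge2$. Then there is a code of width $O(n\log R)$ and margin at least $\sqrt n/R$ whose entries lie in $[-1,1]$.
\end{lemma}

\begin{proof}
We use two published results, both with absolute constants.
\begin{itemize}
\item There is an $n\times O(n)$ matrix $U_0$ with entries $\pm1$ such that $\|U_0^Ty\|_1\ge c_0n\|y\|_2$ for all $y$ (Schechtman, 1981).
\item Let $U$ have $n$ rows, any number of columns, and entries in $[-1,1]$. Any vector $z$ with entries in $[-1,1]$ can be rounded to a sign vector $h$ with $\|U(h-z)\|_\infty\le C_0\sqrt n$ (Spencer, 1985). The rounding can be found in randomized polynomial time (Lovett and Meka, 2015). We may assume $C_0\ge1$.
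\end{itemize}
The first result gives $\|U_0^Ty\|_1\ge c_0\sqrt n\|y\|_1$. By duality, the image of the solid cube under $U_0$ contains $c_0\sqrt n\,[-1,1]^n$. Let $U_1$ consist of $\lceil2C_0/c_0\rceil$ copies of $U_0$ side by side, and put $A=2C_0\sqrt n$. By rounding, every $y$ with $\|y\|_\infty\le A$ is within $A/2$ of $U_1h$ for some sign vector $h$.

Apply this statement again to twice the residual, and continue for $u=\lceil\log_2 2R\rceil$ rounds. With $U=[\,U_1,\;U_1/2,\;\dots,\;U_1/2^{u-1}]$, every $z\in\{\pm1\}^n$ has a sign vector $h$ such that
\[
\|Uh-Az\|_\infty\le A/(2R).
\]
Take $z$ to be the old codeword, $h$ the new one, and $WU/R$ the new matrix. Its entries lie in $[-1,1]$, and its margin is at least $(A-A/2)/R\ge\sqrt n/R$.

The new encoder uses linear programming and randomized rounding, and its output can be checked. After $\poly(N)$ repetitions, one fixed choice of random bits succeeds for every $z$. This gives a circuit of polynomial size.
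\end{proof}

\subsection{From a Code to a Deep Network}

We now prove parts (a) of both theorems. Take a code with polynomially bounded entries and margin $A\ge\log N$. Build a DBN from the top down as follows.

The top two layers are the exact RBM of Section 3.1, so the lower of them holds a sample $x$ from $q$. Below it we place the encoder circuit, arranged in layers by inserting copy gates. Each gate is a threshold function of at most two inputs. A sigmoid neuron with weights of order $N$ implements it with error probability at most $e^{-2N}$. The output of the circuit is the first hidden layer, and it is joined to the visible layer by $W$, with $b=0$.

If $x$ satisfies \eqref{eq:code}, the visible layer reproduces it with probability at least $1-\poly(N)e^{-2N}-Ne^{-2A}$. Thus $p(x)$ is at least $q(x)$ times this factor. For every other $x$, Equation \eqref{eq:mix} gives $p(x)\ge e^{-\poly(N)}$. Summing over the two kinds of configuration,
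\begin{equation}\label{eq:err}
D(p)\le\poly(N)\,\big(e^{-cN}+e^{-2A}\big).
\end{equation}

For Theorem \ref{thm:sparse}(a), use the code of Lemma \ref{lem:code} with $W$ multiplied by $N$. For Theorem \ref{thm:dense}(a), apply Lemma \ref{lem:amp} to the code \eqref{eq:low}. Here $\log R=O(\beta)$ and the width is proportional to $N$. The new code has width $O(\beta^2e^{-8\beta})N$ and margin at least $c\sqrt N$. (For the bounded range of $\beta$ in which \eqref{eq:low} does not guarantee $m\le N$, use the code with $m\le0.48N$ instead.) Both claims now follow from \eqref{eq:err}. \qed

\medskip
The same accuracy is reached with just two hidden layers, if the second may be exponentially wide. An RBM on the two hidden layers can approximate any distribution of the first (Le Roux and Bengio, 2008). For a DBN we choose this distribution to be $\pi(h)$. For a DBM we choose it proportional to $\pi(h)/\prod_i\cosh\lambda_i(h)$. Accuracy can therefore depend on the second hidden layer in the very architectures $(N,N_{h_1},N_{h_2})$ studied by Morningstar and Melko.

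\subsection{The Critical Point}

For comparison, known facts limit what depth could achieve at $T_c$. Let $L$ be even, and write $v_e$ and $v_o$ for the spins on the two checkerboard sublattices. Draw $v$ from $q$ and then $h$ from $p(h|v)$. Since $p(v|h)$ factorizes, the chain rule gives
\[
D(p)\ge I(v_e;v_o\,|\,h)\ge I(v_e;v_o)-N_{h_1}\log2
\]
at any depth. This is the argument of Wyner (1975), also used by Biroli et al.\ (2026).

By the Markov property, $I(v_e;v_o)/N$ is the entropy per spin minus the entropy of one spin given its neighbours. The latter is fixed by short-range correlations (van Enter and Verbitskiy, 2010). At $T_c$, the correlations at distances $1$, $\sqrt2$ and $2$ are $1/\sqrt2$, $2/\pi$ and $1-4/\pi^2$ (McCoy and Wu, 1973). Let $P_d$ be the probability that the four neighbours sum to $\pm d$. The correlations give
\[
P_2+\tfrac83P_4=2,\qquad 4P_2+16P_4=8+16/\pi-16/\pi^2,
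\]
and hence a conditional entropy of $0.2534$. The entropy per spin is $0.3065$. Any network with $D(p)=o(N)$ at $T_c$ thus needs $N_{h_1}\ge0.076N$ for large $N$, against the $0.5N$ that suffices for an RBM.

\section{Conclusion}

We have compared deep and shallow generative networks for the 2D Ising system at equal width of the first hidden layer. On large lattices in the ordered phase, this width does not determine the accuracy. With sparse connections and $T\le2$, additional layers reduce an extensive error to an exponentially small one. At low temperature, with either sparse or bounded weights, they reduce the width required by a factor exponential in $\beta$.

The results have three limits. They do not reach $T_c$, where the width needed by the best deep network lies between $0.076N$ and $0.5N$. They concern the first hidden layer, and our deep networks contain more neurons in total than the exact RBM. Finally, the lower bounds are for relative entropy and for restricted weights. They leave open whether an RBM could close the gap using neurons that each have many very large weights. Removing that restriction, and finding how close to $T_c$ the advantage of depth persists, are natural next steps.

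\appendix
\section{Lower Bound for Sparse Connections}

Here we prove Theorem \ref{thm:sparse}(b). We first show that a small error on typical configurations forces a small error on all configurations of a large region. This is a finite, quantitative relative of the uniqueness of interactions for Gibbs states (Griffiths and Ruelle, 1971). We then contradict it by convexity.

Suppose $m\le(\frac12-\delta)N$ and $D(p)\le\varepsilon N$. Constants may depend on $\beta$, $K$ and $\delta$, but not on $\varepsilon$ or on the weights.

\paragraph{Independent boxes.}
Fix an even $\ell\ge20/\delta$. Pack the lattice with $\ell\times\ell$ boxes separated by single rows and columns. They cover at least $(1-\delta/10)N-o(N)$ sites. Remove each box that is connected to more than $\Delta$ hidden neurons. There are at most $KN/\Delta$ such boxes, so a large constant $\Delta$ loses at most $\delta N/10$ sites.

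By the chain rule, the spins outside the remaining boxes can be fixed so that the conditional distributions $q'$ and $p'$ have relative entropy at most $\varepsilon N$. Under $q'$ the boxes are independent, and each state of a box has probability at least $c$. Put $g=\log(p'/q')$, and let $\E$ denote the mean under $q'$. Since $\E e^g=1$,
\begin{equation}\label{eq:lap}
\log\E\,e^{g-\E g}=-\E g\le\varepsilon N .
\end{equation}

\paragraph{From typical to arbitrary configurations.}
Write $g-\E g=\sum_Sg_S$ for the orthogonal (Efron--Stein) decomposition over nonempty sets $S$ of boxes. By \eqref{eq:rbm}, $g_S$ vanishes unless $S$ is a single box or all its boxes are connected to one hidden neuron. Call this family of sets $\mathcal S$. Its members have size at most $K$, and each box lies in at most $\Delta2^K+1$ of them.

Say that two members conflict if some member of $\mathcal S$ meets both. Each member has a bounded number of conflicts, so $\mathcal S$ splits into $C$ classes without conflicts. Fix one class. Its sets are disjoint, and any member of $\mathcal S$ contained in their union is contained in one of them. The conditional mean of $g-\E g$ given the boxes in this union is therefore $\sum_S\bar g_S$, summed over the class, where
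\[
\bar g_S=\E[\,g-\E g\mid\text{boxes in }S\,].
\]
These terms are independent. Jensen's inequality and \eqref{eq:lap} give $\sum_S\log\E e^{\bar g_S}\le\varepsilon N$.

Now $\bar g_S$ has mean zero, and each state of $S$ has probability at least $c$. The inequality $e^z-1-z\ge\frac13\min(z^2,1)$ then gives $\log\E e^{\bar g_S}\ge c\min(\|\bar g_S\|_\infty^2,1)$. Also $\|g_S\|_\infty\le2^K\|\bar g_S\|_\infty$, since $g_S$ is an alternating sum of conditional means of $\bar g_S$. Summing over the classes,
\[
\sum_{S\in\mathcal S}\min(\|g_S\|_\infty^2,1)\le C\varepsilon N .
\]

Freeze, in any state, all boxes that belong to a set with $\|g_S\|_\infty>1$. There are at most $C\varepsilon N$ of them. If $\varepsilon$ is small and $N$ is large, the free boxes still contain $N'\ge(1-\delta/2)N$ sites. Since $|\mathcal S|\le CN$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:osc}
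\max g-\min g\le C\sqrt\varepsilon\,N
\end{equation}
over \emph{all} configurations of the free boxes.

\paragraph{Convexity.}
Split the free spins into the sublattices $v_e$ and $v_o$, each of size $N'/2$. Let $\Gamma$ be the adjacency matrix between them. Then
\[
g=\text{const}+b'\cdot v+\sum_j\log\cosh(c_j'+w_j\cdot v)-\beta\,v_e^T\Gamma v_o .
\]
The adjacency eigenvalues of one box are $2\cos\frac{\pi a}{\ell+1}+2\cos\frac{\pi a'}{\ell+1}$, for $1\le a,a'\le\ell$. Exactly $\ell$ of them vanish. Hence $\dim\ker\Gamma\le N'/\ell$, and the nonzero singular values of $\Gamma$ are at least some $\eta(\ell)>0$.

Let $Y$ be the space of vectors on the odd sites that are orthogonal to $\ker\Gamma$, to $b'$ and to every $w_j$. Then
\[
\dim Y\ge N'/2-N'/\ell-m-1\ge\delta N/2 .
\]
Let $y$ be an extreme point of the intersection of $Y$ with the cube $[-1,1]^{N'/2}$. At least $\dim Y$ of its coordinates equal $\pm1$. As $\|\Gamma y\|_\infty\le4$,
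\[
\|\Gamma y\|_1\ge\tfrac14\|\Gamma y\|_2^2\ge\eta^2\delta N/8 .
\]

Set $v_o=\operatorname{sign}y$ and $v_e=\operatorname{sign}\Gamma y$, with $\operatorname{sign}0=1$. Let $v'$ have the same even spins as $v$, and random odd spins with mean $v_o-y$. This mean lies in the cube. The means of $b'\cdot v'$ and $w_j\cdot v'$ equal their values at $v$. Because $\log\cosh$ is convex, the mean of $g(v')$ exceeds $g(v)$ by at least
\[
\beta\,v_e^T\Gamma y=\beta\|\Gamma y\|_1\ge\beta\eta^2\delta N/8 .
\]
This contradicts \eqref{eq:osc} when $\varepsilon$ is small. \qed

\section{Lower Bound for Dense Connections}

Here we prove Theorem \ref{thm:dense}(b). The Ising couplings on a family of separated bonds form a diagonal matrix of full rank. We show that each hidden neuron contributes a matrix that is close to low rank. Approximate rank is used in a similar way by Alon and Pudl\'ak (2003).

We may assume $m\le N$. Put $\zeta=e^{-8\beta}$ and $g=\log(p/q)$. The positive part of $g$ has $q$-mean at most $\E_qe^g=1$, so $\E_q|g|\le D(p)+2\le3N^\gamma$.

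\paragraph{Independent spins.}
Consider the horizontal bonds whose left end $(i_1,i_2)$ satisfies $i_1\equiv2i_2\pmod4$. They include $N/4-O(L)$ bonds of which no two share a site or contain neighbouring sites. Given all other spins, these bonds are independent.

On one bond, let $x,y\in\{0,1\}$ record whether its left and right spins differ from its most likely state. A spin flip changes the probability by a factor of at most $e^{8\beta}$, so the state $(x,y)$ has probability at least $\frac14\zeta^{x+y}$. The law of the bond is thus a mixture that gives weight $\frac14$ to two independent Bernoulli$(\zeta)$ variables.

Call the bond \emph{free} when this component is selected. By Markov's inequality and the law of large numbers, we can fix the free bonds and all other spins so that there are $n\ge N/20$ free bonds and
\begin{equation}\label{eq:l1}
\|g\|_1\le12N^\gamma .
\end{equation}
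From now on, means and norms of functions refer to the product Bernoulli$(\zeta)$ measure on $x,y\in\{0,1\}^n$. In these variables,
\[
g=\text{affine}-4\beta\sum_{k=1}^n\epsilon_kx_ky_k+\sum_{j=1}^mf_j,\qquad f_j=\log\cosh(c_j'+a_j\cdot x+b_j\cdot y),
\]
where $\epsilon_k=\pm1$. Each $f_j$ has at most $B$ coefficients of modulus greater than $2B$. We call them \emph{exceptional}.

For a function $f$, define the $n\times n$ matrix $G[f]_{kl}=\E\,\Delta_{x_k}\Delta_{y_l}f$. Here $\Delta_z$ is the value at $z=1$ minus the value at $z=0$. Then
\begin{equation}\label{eq:hess}
4\beta\operatorname{diag}(\epsilon)=\sum_{j=1}^mG[f_j]-G[g].
\end{equation}

\paragraph{The error term.}
In this paragraph, constants depend on $\beta$, $B$ and $\gamma$. We use hypercontractivity in the following form (O'Donnell, 2014, Chapters 9 and 10). On polynomials of bounded degree in independent Bernoulli$(\zeta)$ variables, any two $L^u$ norms with $1\le u<\infty$ are equivalent, uniformly in the number of variables.

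Deleting the non-exceptional coefficients from every $f_j$ changes $g$ by at most $2BN^2$. It leaves a polynomial of degree at most $B$. Together with \eqref{eq:l1}, this gives $\|g\|_2\le CN^2$. Choose $\theta>0$ with $\gamma+2\theta<1/2$, and define $u>1$ by $1/u=1-\theta/2$. H\"older's inequality gives
\[
\|g\|_u\le\|g\|_1^{1-\theta}\|g\|_2^\theta\le CN^{\gamma+2\theta}.
\]
Let $g_2$ be the orthogonal component of $g$ of degree two, and let $u'$ be the exponent conjugate to $u$. Then
\[
\|g_2\|_2^2=\E\,gg_2\le\|g\|_u\|g_2\|_{u'}\le C\|g\|_u\|g_2\|_2 .
\]
The entries of $G[g]$ are distinct orthonormal coefficients of $g_2$, divided by $\zeta(1-\zeta)$. Its Frobenius norm therefore satisfies
\begin{equation}\label{eq:frob}
\|G[g]\|_F=o(\sqrt N).
\end{equation}

\paragraph{One hidden neuron.}
Write $\|\cdot\|_*$ for the nuclear norm, the sum of the singular values. From here on, constants are absolute.

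\begin{lemma}\label{lem:rank}
Each $G[f_j]$ is a sum $G'+G''$ of complex matrices with
\[
\operatorname{rank}G'\le CB(\beta+\log B)^2,\qquad\|G''\|_*\le1/100 .
\]
\end{lemma}

\begin{proof}
We drop the index $j$. Put the exceptional rows and columns into $G'$, at a cost of at most $B$ in rank. Below, $k$ and $l$ run over the remaining indices.

The second derivative of $\log\cosh s$ is $\int\kappa(\xi)e^{i\xi s}d\xi$, where
\[
\kappa(\xi)=\frac{\xi}{2\sinh(\pi\xi/2)}\le Ce^{-|\xi|}.
\]
Integrate over the two increments and average over the other variables. With $\chi(\xi)=\E e^{i\xi(c'+a\cdot x+b\cdot y)}$, this gives
\begin{equation}\label{eq:four}
G[f]=-\int\frac{\kappa(\xi)\chi(\xi)}{\xi^2}\,X(\xi)Y(\xi)^T\,d\xi ,
\end{equation}
where
\[
X_k=F(\xi a_k),\qquad Y_l=F(\xi b_l),\qquad F(z)=\frac{e^{iz}-1}{1-\zeta+\zeta e^{iz}} .
\]
Since $\zeta\le e^{-8}$, the function $F$ is analytic with $|F|\le4$ on $|\operatorname{Im}z|\le1$. Its Taylor coefficients at any real point are therefore at most $4$ in modulus.

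Let $w$ run over the non-exceptional entries of $a$ and $b$, and define
\[
\tau^2=\sum_ww^2,\qquad\phi(\xi)^2=\sum_w|e^{i\xi w}-1|^2 .
\]
For real $z$ we have $|1-\zeta+\zeta e^{iz}|^2=1-\zeta(1-\zeta)|e^{iz}-1|^2$. Hence $|\chi|\le e^{-\zeta\phi^2/4}$, and
\begin{equation}\label{eq:chi}
|\chi|\,\phi^2\le2/\zeta,\qquad\|X\|_2,\ \|Y\|_2\le2\phi .
\end{equation}
The triangle inequality gives $\phi(\xi-\xi')\le\phi(\xi)+\phi(\xi')$. Also $\phi(\xi)\ge\tau|\xi|/2$ for $|\xi|\le1/B$, because every $|w|\le2B$.

Fix an integer $Q\ge3$. Cover $[-Q,Q]$ by $O(BQ)$ consecutive intervals of length $1/(4B)$, one of them centred at zero. In each interval choose a point $\xi_0$ that minimizes $\phi$, taking $\xi_0=0$ in the central one. For $\xi$ in the interval, put $d=|\xi-\xi_0|$. Then
\begin{equation}\label{eq:d}
\tau d\le2\phi(\xi-\xi_0)\le4\phi(\xi),\qquad 2Bd\le\tfrac12,\qquad d\le2|\xi| .
\end{equation}

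On each interval, replace $X$ in \eqref{eq:four} by the first $Q$ terms of its Taylor series about $\xi_0$. The resulting integral converges at zero, because $F(0)=0$. Its columns lie in the span of $Q$ fixed vectors. Adding these integrals to $G'$ raises its rank by $O(BQ^2)$.

The $k$th coordinate of the Taylor remainder is at most $4\sum_{s\ge Q}(|a_k|d)^s\le8|a_k|d\,(2Bd)^{Q-1}$. By \eqref{eq:d}, the remainder has Euclidean norm at most
\[
32\,\phi\,(2Bd)^{Q-1}\le CB^2\xi^2\,2^{-Q}\phi .
\]
By \eqref{eq:chi}, its contribution to the integrand of \eqref{eq:four} has nuclear norm at most $C\kappa B^22^{-Q}/\zeta$. Outside the intervals, the whole integrand has nuclear norm at most $8\kappa/\zeta$. Integrating these two bounds,
\[
\|G''\|_*\le Ce^{8\beta}\big(B^22^{-Q}+e^{-Q}\big).
\]
This is at most $1/100$ for some $Q=O(\beta+\log B)$.
\end{proof}

\paragraph{Counting dimensions.}
Let $\Pi$ be the orthogonal projection onto the complement of the column space of $\sum_jG_j'$. Multiply \eqref{eq:hess} by $\Pi$ and take nuclear norms. Using Lemma \ref{lem:rank}, Equation \eqref{eq:frob} and $m\le N\le20n$,
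\[
4\beta\operatorname{rank}\Pi\le\frac m{100}+\sqrt n\,\|G[g]\|_F\le\frac n5+o(n).
\]
Since $\beta\ge1$, the rank of $\Pi$ is at most $n/2$ for large $N$. It follows that
\[
m\cdot CB(\beta+\log B)^2\ge\operatorname{rank}\sum_jG_j'\ge\frac n2\ge\frac N{40},
\]
which is the bound claimed. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

M. Aizenman. Translation invariance and instability of phase coexistence in the two dimensional Ising system. \emph{Commun. Math. Phys.}, 73, 1980.

N. Alon and U. Feige. On the power of two, three and four probes. In \emph{SODA}, 2009.

N. Alon and P. Pudl\'ak. Equilateral sets in $l_p^n$. \emph{Geom. Funct. Anal.}, 13, 2003.

M. Biroli, M. Welling, and V. Vitelli. Discovering and decoding latent mean-field structure with variational autoencoders. arXiv:2606.08694, 2026.

B. H. Bloom. Space/time trade-offs in hash coding with allowable errors. \emph{Commun. ACM}, 13, 1970.

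H. Buhrman, P. B. Miltersen, J. Radhakrishnan, and S. Venkatesh. Are bitvectors optimal? \emph{SIAM J. Comput.}, 31, 2002.

B. Chazelle, J. Kilian, R. Rubinfeld, and A. Tal. The Bloomier filter: an efficient data structure for static support lookup tables. In \emph{SODA}, 2004.

J. Chen, S. Cheng, H. Xie, L. Wang, and T. Xiang. Equivalence of restricted Boltzmann machines and tensor network states. \emph{Phys. Rev. B}, 97, 2018.

A. van Enter and E. Verbitskiy. Erasure entropies and Gibbs measures. arXiv:1001.3122, 2010.

X. Gao and L.-M. Duan. Efficient representation of quantum many-body states with deep neural networks. \emph{Nat. Commun.}, 8, 2017.

H.-O. Georgii. \emph{Gibbs Measures and Phase Transitions}. De Gruyter, second edition, 2011.

R. B. Griffiths and D. Ruelle. Strict convexity (``continuity'') of the pressure in lattice systems. \emph{Commun. Math. Phys.}, 23, 1971.

Y. Higuchi. On the absence of non-translation invariant Gibbs states for the two-dimensional Ising model. In \emph{Random Fields}. North-Holland, 1981.

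J. Larisch, D. Choffnes, D. Levin, B. M. Maggs, A. Mislove, and C. Wilson. CRLite: a scalable system for pushing all TLS revocations to all browsers. In \emph{IEEE Symposium on Security and Privacy}, 2017.

N. Le Roux and Y. Bengio. Representational power of restricted Boltzmann machines and deep belief networks. \emph{Neural Comput.}, 20, 2008.

S. Lovett and R. Meka. Constructive discrepancy minimization by walking on the edges. \emph{SIAM J. Comput.}, 44, 2015.

J. Martens, A. Chattopadhyay, T. Pitassi, and R. Zemel. On the representational efficiency of restricted Boltzmann machines. In \emph{NIPS}, 2013.

B. M. McCoy and T. T. Wu. \emph{The Two-Dimensional Ising Model}. Harvard University Press, 1973.

G. Mont\'ufar and J. Rauh. Hierarchical models as marginals of hierarchical models. \emph{Int. J. Approx. Reason.}, 88, 2017.

A. Morningstar and R. G. Melko. Deep learning the Ising model near criticality. arXiv:1708.04622, 2017.

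R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

T. Reinhart and G. De les Coves. Going deep, reaching further: what can Boltzmann machines efficiently represent? arXiv:2610.39731, 2026.

G. Schechtman. Random embeddings of Euclidean spaces in sequence spaces. \emph{Israel J. Math.}, 40, 1981.

J. Spencer. Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.}, 289, 1985.

G. Torlai and R. G. Melko. Learning thermodynamics with Boltzmann machines. \emph{Phys. Rev. B}, 94, 2016.

A. D. Wyner. The common information of two dependent random variables. \emph{IEEE Trans. Inf. Theory}, 21, 1975.

C. N. Yang. The spontaneous magnetization of a two-dimensional Ising model. \emph{Phys. Rev.}, 85, 1952.

\endgroup
\end{document}
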